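\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Shape and Period of a Solitonic Vortex beyond Logarithmic Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the motion of a solitonic vortex in a cigar-shaped superfluid without assuming that the vortex line is straight. For a polytropic equation of state and to leading logarithmic order, the line of lowest energy at any momentum is a circular arc that meets the cloud surface at right angles. Bending changes the coefficient of the logarithm in the oscillation frequency, and we obtain the correct coefficient for any equation of state in the BEC-BCS crossover. From the three-dimensional flow around the arc we then find the constant that accompanies the logarithm. The result has no free parameter in the BEC limit. At unitarity it relates the period to a single universal number, the core energy of a straight vortex in the uniform gas.
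\end{abstract}

\maketitle

Quantized vortices govern the rotation and the decay of flow in liquid helium, neutron stars and ultracold gases. The energy of a vortex is spread over all lengths between the size of its core and the size of the sample, and so depends on the logarithm of their ratio. Microscopic physics enters through the constant under this logarithm. To learn about the core of a strongly interacting superfluid from vortex motion, one must first know the part of that constant which is due to hydrodynamics.

A convenient object for this purpose is the solitonic vortex, a single line running across an elongated cloud~\cite{Brand,Komineas,Donadello}. Its flow is confined to about one transverse Thomas-Fermi radius $R$, and it oscillates along the trap axis like a particle. Ku {\it et al.}~\cite{Ku} identified the heavy solitary wave seen in superfluid $^6$Li~\cite{Yefsah} as such a vortex. Treating it as a rigid straight line, they obtained the frequency
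\begin{equation}
\frac{\Omega}{\omega_z}=\frac{2\gamma+1}{8}\,\frac{\hbar\omega_\perp}{\mu}\ln\frac{R}{\xi}.
\label{rigid}
\end{equation}
Here $\omega_z$ and $\omega_\perp$ are the trap frequencies, the density follows $n\propto\mu^\gamma$, and the core size $\xi$ is defined only up to a factor. They pointed out that the logarithm is just 3 to 5 in the experiment, and that the next term is unknown in the crossover.

Existing calculations of that term keep the line straight. They cover weakly interacting condensates~\cite{LundhAo,FetterKim}, a hard-wall slab with two-dimensional flow~\cite{Toikka}, and harmonically trapped polytropic gases, with the phase of a vortex in a uniform medium as a trial function~\cite{Gomez}. Real vortices bend, however~\cite{Serafini}. The equation of motion of a flexible line is known to logarithmic accuracy~\cite{Svidzinsky,Ruban1}. It has given the first bending correction in flattened condensates~\cite{Svidzinsky} and exact straight solutions for Gaussian clouds~\cite{Ruban2}. For the cigar, dispersion relations that include bending have come from Gross-Pitaevskii numerics~\cite{Komineas,Mateo}.

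In this letter, we solve for both the shape of the line and the flow around it. For small oscillations we find
\begin{align}
\frac{\Omega}{\omega_z}&=c_\gamma\frac{\hbar\omega_\perp}{\mu}\left[\Lambda+D_\gamma+O(\Lambda^{-1})\right],\label{main}\\
c_\gamma&=\frac18\sqrt{\frac{(2\gamma+1)(2\gamma+3)(\gamma+1)}{\gamma+2}},\nonumber
\end{align}
where $\Lambda=\ln(R/r_c)$ and $r_c$ is a precisely defined core length. In the BEC limit $c_1=\sqrt{10}/8$ and $D_1=0.38(2)$. At unitarity $c_{3/2}=\sqrt{15/56}$ and $D_{3/2}=0.15(2)$. The parentheses give the estimated error of a quadrature. Since $c_\gamma\neq(2\gamma+1)/8$, Eq.~(\ref{rigid}) does not become exact even for an arbitrarily large cloud.

We consider paired atoms of mass $m$ at zero temperature, with $r_c\ll R\ll R_z$, where $R_z$ is the axial radius. Terms that vanish as powers of $r_c/R$ or $R/R_z$ are dropped. Among them are the masses attached to the core~\cite{Sonin}, which are of order $mnr_c^2R$ up to logarithms and cannot affect $D_\gamma$. The vortex then adapts adiabatically to a cylinder with chemical potential $\mu-m\omega_z^2z^2/2$, and its free energy $E(P,\mu)$ at canonical momentum $P$ serves as a Hamiltonian~\cite{Konotop,Pitaevskii,Ku}. Its velocity is $V=\partial E/\partial P$. Small oscillations have $\Omega^2/\omega_z^2=M/M^*$, with bare mass $M=-m\,\partial E/\partial\mu$ and inertial mass $M^*=\partial P/\partial V$.

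We define $r_c(n)$ by a straight vortex in the uniform gas. Its excess free energy per unit length, inside a radius $d\gg r_c$, is $(\pi\hbar^2n/4m)\ln(d/r_c)$. In the trap we measure lengths in units of $R$ and write $n=n_0w(\rho)$, with $\rho^2=x^2+y^2$ and $w(0)=1$. Following the usual matching procedure~\cite{LPS}, we enclose the line in a tube of radius $d$, with $r_c\ll d\ll1$. Then $E=(\pi\hbar^2n_0R/4m)\,\mathcal E$, where
\begin{equation}
\mathcal E=\frac1{2\pi}\int_{\rm outside}\!\!w|\nabla\phi|^2\,{\rm d}^3r+\int w\ln\frac{d}{r_c(n)}\,{\rm d}l
\label{energy}
\end{equation}
and the pair phase obeys $\nabla\cdot(w\nabla\phi)=0$. The phase gained along the $z$-direction differs by $2\pi$ on the two sides of the line, so $P=\pi\hbar n_0R^2p$. Here $p$ is the weighted area $\int w\,{\rm d}x\,{\rm d}y$ on one side of the projected line, minus half of the total weighted area $p_{\rm tot}$. It follows that $V=(\hbar/4mR)\,{\rm d}\mathcal E/{\rm d}p$.

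To leading order $\mathcal E=\Lambda\ell$, where $\ell=\int w\,{\rm d}l$ is the weighted length~\cite{Ruban1,Aftalion} and $\Lambda$ is evaluated at the central density. A traveling vortex in a plane of constant $z$ makes $\ell+\lambda p$ stationary, with $V=-\hbar\Lambda\lambda/4mR$. Let $\mathbf T$ be its unit tangent, $\mathbf N$ the normal pointing out of the region counted in $p$, and $\kappa$ the curvature, ${\rm d}\mathbf N/{\rm d}l=\kappa\mathbf T$. Stationarity means
\begin{equation}
H\equiv\kappa+\partial_N\ln w=-\lambda.
\label{EL}
\end{equation}
The quantity $\sigma=\mathbf r\cdot\mathbf N$ satisfies ${\rm d}\sigma/{\rm d}l=\kappa\,\mathbf r\cdot\mathbf T$. Since $w$ depends only on $\rho$, this gives ${\rm d}(w\sigma)/{\rm d}l=wH\rho\,{\rm d}\rho/{\rm d}l$, which integrates to
\begin{equation}
w\sigma=\lambda\Pi+J,\qquad\Pi(\rho)=\int_\rho^1w(\rho')\rho'\,{\rm d}\rho'.
\label{first}
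\end{equation}
Both $w$ and $\Pi$ vanish at the surface. A line that reaches the surface therefore has $J=0$.

This first integral yields the inertial mass for any equation of state. For a slow vortex $y(x)$ near the $x$-axis it reads $y-xy'=\lambda\Pi/w$. Differentiating, with $\Pi'=-xw$, we get $y''=\lambda[1+\Pi w'/(xw^2)]$. The curvature is of first order in the velocity, like the displacement, so it cannot be neglected at any amplitude. One integration by parts gives
\[
p=\int wy\,{\rm d}x=\int\Pi\,(\lambda+y'')\,{\rm d}x.
\]
In terms of the local pressure $\mathcal P$ and compressibility $K=n^{-2}\partial n/\partial\mu$, we have $\Pi=\mathcal P/2n_0\mu$ and $\Pi w'/(xw^2)=-K\mathcal P$. Also $M=-(\pi\hbar^2\Lambda/4)\int n^2K\,{\rm d}x$. In physical units, with integrals taken along a diameter,
\begin{align}
M^*&=-\frac{4\pi}{\omega_\perp^2\Lambda}\int\mathcal P\,(2-K\mathcal P)\,{\rm d}x,\nonumber\\
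\frac{\Omega}{\omega_z}&=\frac{\hbar\omega_\perp\Lambda}{4}\left[\frac{\int n^2K\,{\rm d}x}{\int\mathcal P\,(2-K\mathcal P)\,{\rm d}x}\right]^{1/2}.
\label{general}
\end{align}
These are the leading terms throughout the crossover.

For a polytrope, $w=(1-\rho^2)^\gamma$ and $\Pi/w=(1-\rho^2)/(2\gamma+2)$, and the shape follows at all velocities. With $S=\lambda/(\gamma+1)$, Eqs.~(\ref{EL}) and (\ref{first}) give
\begin{equation}
\kappa=-S+2\gamma J(1-\rho^2)^{-\gamma-1}.
\label{curv}
\end{equation}
For $J=0$ the curvature is constant and $\sigma=S(1-\rho^2)/2$. The center of curvature $\mathbf r+\mathbf N/S$ lies at squared distance $1+S^{-2}$ from the axis. The vortex is thus a circular arc orthogonal to the surface, with curvature proportional to its speed.

These arcs are the lines of constant $s$ in the bipolar coordinates $x=h\sin\beta$, $y=h\sinh s$, where $h=1/(\cosh s+\cos\beta)$, $|\beta|<\pi/2$ and $S=\sinh s$. The scale factor is $h$, and $1-\rho^2=2h\cos\beta$. The complete dispersion relation is therefore
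\begin{align}
\ell(s)&=\int_{-\pi/2}^{\pi/2}\frac{(2\cos\beta)^\gamma\,{\rm d}\beta}{(\cosh s+\cos\beta)^{\gamma+1}},\nonumber\\
\frac{{\rm d}\ell}{{\rm d}p}&=-(\gamma+1)\sinh s.
\label{disp}
\end{align}
For a BEC, $\ell=4(S-\arctan S)/S^3$. On the diameter $h=(1+x^2)/2$, so at small $s$ we have $p\simeq qs$ and $\ell\simeq\ell_0+\ell_2s^2$, with
\begin{align}
\ell_0&=\frac{\sqrt\pi\,\Gamma(\gamma+1)}{\Gamma(\gamma+3/2)},\qquad\ell_2=-\frac{\gamma+1}{2}\,q,\nonumber\\
q&=\int_{-1}^1w\,\frac{1+x^2}{2}\,{\rm d}x=\frac{\gamma+2}{2\gamma+3}\,\ell_0.
\label{small}
\end{align}

We now show that, for $\gamma\ge1$, no vortex configuration of the same momentum has a smaller $\ell$ than the arc. Consider first regions of the disk with a given weighted area. The total weight is finite and $w$ is smooth and positive inside, so a region of least $\ell$ exists. Its boundary consists of disjoint smooth curves that obey Eq.~(\ref{EL}) with a common $\lambda$~\cite{Morgan,Rosales}. For a normal displacement $u$, the second variation of $\ell+\lambda p$ is~\cite{Rosales}
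\[
Q[u]=\int w\left[({\rm d}u/{\rm d}l)^2+u^2\,\partial_NH\right]{\rm d}l,
\]
where $\partial_NH=-\kappa^2+\partial_N^2\ln w$ is negative. At a minimum $Q$ has at most one negative direction, because two could be combined so as to conserve $p$. But $u=1$ is a negative direction on each curve separately. (On an arc, $u$ can be brought to zero near the ends at arbitrarily small cost, since $\int{\rm d}l/w$ diverges there.) Hence there is only one curve.

Suppose this curve is closed, so that $J\ne0$. If it is a circle about the axis, then $u=1$, $\cos\theta$ and $\sin\theta$ are three negative directions, with $\theta$ the polar angle. Otherwise a rigid rotation supplies a nontrivial zero mode $u=\mathbf r\cdot\mathbf T$, whose nodes we count as is customary on surfaces of revolution~\cite{Ritore}. By Eq.~(\ref{curv}) it vanishes wherever ${\rm d}\kappa/{\rm d}l$ does. On a simple closed plane curve this happens at least four times, by the four-vertex theorem~\cite{Osserman}. A periodic Sturm-Liouville eigenfunction with four or more nodes has at least three eigenvalues below it. Both cases contradict minimality, so the curve is an arc.

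Finally, projecting any set of vortex lines onto the cross section conserves $p$ and does not increase $\ell$. The projection bounds a stack of regions whose weighted areas add up to $p+p_{\rm tot}/2$, modulo $p_{\rm tot}$. By Eq.~(\ref{disp}), the least length is a concave, symmetric function of the area that vanishes at $0$ and $p_{\rm tot}$. Its periodic extension is subadditive, so several regions never do better than one. This completes the proof.

Equation~(\ref{disp}) also gives the period $T_V$ at any amplitude $ZR_z$, to leading order in $\Lambda$. With $\zeta=z/R_z$, energy conservation fixes $s(\zeta)$ through $(1-\zeta^2)^{\gamma+1/2}\ell(s)=(1-Z^2)^{\gamma+1/2}\ell_0$. Integrating ${\rm d}z/V$,
\begin{equation}
T_V=\frac{16mRR_z}{(\gamma+1)\hbar\Lambda}\int_0^Z\frac{\sqrt{1-\zeta^2}}{\sinh s(\zeta)}\,{\rm d}\zeta,
\end{equation}
where $R$ refers to the trap center. At large $S$ one has $\ell\propto S^{-\gamma-1}$. As $Z\to1$, the period thus scales as $(1-Z^2)^{(2\gamma+1)/(2\gamma+2)}$. The exponent is $3/4$ for a BEC and $4/5$ at unitarity, whereas a rigid line gives $1$~\cite{Serafini,Gomez}.

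We turn to the terms of Eq.~(\ref{energy}) that do not contain $\Lambda$. They deform the line by an amount of order $1/\Lambda$. Because the arc minimizes $\ell$ at fixed $p$, this deformation changes $\mathcal E(p)$ only at order $1/\Lambda$. It is therefore enough to evaluate the full energy on the arc.

Place the arc at $z=0$. Let $\chi(x,y)$ equal 1 on one side of it and 0 on the other. Define $A=-w^{-1}\nabla_\perp\cdot w\nabla_\perp$ on the disk, with no flux through the edge and with scalar product $\langle\cdot,\cdot\rangle$ weighted by $w$. The phase
\[
\phi=\pi\,{\rm sgn}(z)\,e^{-|z|\sqrt A}\chi
\]
solves the continuity equation, winds by $2\pi$ around the arc, and carries no current at infinity. Its kinetic term in Eq.~(\ref{energy}), before the tube is removed, is $\pi\langle\chi,\sqrt A\chi\rangle=\int_0^\infty F\,{\rm d}k$, where $k$ is the axial wave number and
\begin{equation}
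F(k)=2\left\langle\chi,\frac{A}{A+k^2}\,\chi\right\rangle.
\end{equation}
Removing the tube is equivalent to a cutoff $k_c$. Both act where the flow is that of a straight vortex in a uniform fluid, so $k_cd$ is universal. We read it off from a vortex centered in the uniform strip $|y|<1$. There $F=\tanh(k)/k$ per unit length, which integrates to $\ln(4e^Ck_c/\pi)$, with Euler's constant $C=0.5772$. The method of images gives $\ln(4/\pi d)$. Hence $k_c=e^{-C}/d$, the tube radius cancels, and
\begin{align}
\mathcal E={}&(\Lambda-C)\,\ell-\int w\ln\frac{r_c(n)}{r_c(n_0)}\,{\rm d}l\nonumber\\
&+\lim_{k_c\to\infty}\left[\int_0^{k_c}F\,{\rm d}k-\ell\ln k_c\right].
\label{NLO}
\end{align}

In the BEC limit and at unitarity, $r_c$ scales as the inverse square root of the local chemical potential. The second term of Eq.~(\ref{NLO}) is then $\frac12\partial_\gamma\ell$ at fixed $s$. We expand $F\simeq\ell_0f_0(k)+s^2\ell_2f_2(k)$ and define
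\begin{equation}
I_i=\lim_{k_c\to\infty}\left[\int_0^{k_c}f_i\,{\rm d}k-\ln k_c\right],\qquad i=0,2.
\end{equation}
With Eq.~(\ref{small}) this gives $\mathcal E\simeq\ell_0(\Lambda+a)+s^2\ell_2(\Lambda+b)$, where
\begin{align}
a&=I_0-C+\tfrac12\left[\psi(\gamma+1)-\psi(\gamma+\tfrac32)\right],\label{ab}\\
b&=a+I_2-I_0+\frac1{2\gamma+2}+\frac1{2\gamma+4}-\frac1{2\gamma+3},\nonumber
\end{align}
and $\psi$ is the digamma function. The central column density scales as $n_{\rm 2D}=n_0R\ell_0\propto\mu^{\gamma+1/2}$, and $\partial\Lambda/\partial\ln\mu=1$. The two masses are therefore
\begin{align}
M&=-\frac{\pi(2\gamma+1)\hbar^2n_{\rm 2D}}{8\mu}\left(\Lambda+a+\frac2{2\gamma+1}\right),\nonumber\\
M^*&=-\frac{4\pi(\gamma+2)}{(\gamma+1)(2\gamma+3)}\,\frac{m\,n_{\rm 2D}R^2}{\Lambda+b}.
\end{align}
Their ratio gives Eq.~(\ref{main}), with
\begin{equation}
D_\gamma=\frac{a+b}{2}+\frac1{2\gamma+1}.
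\label{D}
\end{equation}

It remains to evaluate $I_0$ and $I_2$. Both ends of the integrands are known in closed form. At $k=0$, $F$ is twice the squared norm of $\chi$ with its mean removed, $F(0)=p_{\rm tot}/2-2p^2/p_{\rm tot}$. Since $p_{\rm tot}=\pi/(\gamma+1)$,
\begin{equation}
f_0(0)=\frac{\pi}{2(\gamma+1)\ell_0},\qquad f_2(0)=\frac{4q}{\pi}.
\end{equation}
For large $k$, note that $k^2F/2$ is the minimum of $\int w(|\nabla_\perp\varphi|^2+k^2\varphi^2)$ over functions with a unit jump across the arc. The minimizer is confined to a thin layer, in which $\partial_N^2\varphi+H\partial_N\varphi=k^2\varphi$. Tangential derivatives enter at higher order, because $H$ is constant on the arc. The logarithmic decay rates on the two sides are $Y_\pm\simeq k\pm H/2+(H^2+2\partial_NH)/8k$, and the minimum is $\int w\,Y_+Y_-/(Y_++Y_-)\,{\rm d}l$. Thus
\[
F\simeq\frac{\ell}{k}+\frac1{8k^3}\int w\,(2\partial_NH-H^2)\,{\rm d}l.
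\]
On the arc $H=-(\gamma+1)S$ and $\partial_NH=-(\gamma+1)S^2-2\gamma/(1-\rho^2)$. Using Eq.~(\ref{small}) at the indices $\gamma$ and $\gamma-1$, we find $f_i\simeq1/k+e_i/k^3$ with
\begin{equation}
e_0=-\frac{2\gamma+1}{4},\qquad e_2=\frac{3(2\gamma+3)}{4(\gamma+2)}.
\end{equation}

At intermediate $k$ we use angular harmonics. The arc obeys $\sin\theta=g\tanh s$, with $g=(1+\rho^2)/2\rho$. On a circle of radius $\rho$, the region $\chi=1$ has half-angle $\alpha=\pi/2+sg+O(s^3)$. The function $\chi-\frac12$ then has mean $\alpha/\pi-\frac12$ and cosine coefficients $2\sin(j\alpha)/\pi j$. We insert these into
\[
F=\tfrac12p_{\rm tot}-2k^2\left\langle\chi-\tfrac12,(A+k^2)^{-1}(\chi-\tfrac12)\right\rangle
\]
and expand in $s$:
\begin{align}
\ell_0f_0&=\frac{p_{\rm tot}}2-\frac{8k^2}{\pi}\sum_{j\ \rm odd}\frac{v_j}{j^2},\nonumber\\
\ell_2f_2&=-\frac{8k^2}{\pi}\Big[\frac{t_0}2+\sum_{j\ge1}(-1)^jt_j\Big].
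\label{sums}
\end{align}
Here $v_j=(1,\mathcal R_j1)$, while $t_j=(g,\mathcal R_jg)$ for even $j$ and $t_j=(g^2,\mathcal R_j1)$ for odd $j$. The scalar product $(\cdot,\cdot)$ has measure $w\rho\,{\rm d}\rho$, and $\mathcal R_j=(A_j+k^2)^{-1}$, where $A_j$ is $A$ restricted to harmonic $j$. The identity $A_j1=j^2/\rho^2$ removes the singular part of $g^2$, so that for odd $j$
\[
4t_j=\frac{(1,1)-k^2v_j}{j^2}+2v_j+(\rho^2,\mathcal R_j1).
\]

We evaluate these elements by the Ritz method in the basis $\rho,\rho^2,\rho^3$, adding the constant function for $j=0$. The matrix element of $A_j+k^2$ between $\rho^i$ and $\rho^{i'}$ is $(ii'+j^2)\nu_{i+i'-1}+k^2\nu_{i+i'+1}$, with $\nu_i=\int_0^1\rho^iw\,{\rm d}\rho$. The resulting linear systems are small enough to solve by hand. Only $k^2=6$ will be needed, and Table~\ref{tab} lists the results. In the first sum of Eq.~(\ref{sums}) we use $v_j\simeq\nu_3/j^2$ for $j\ge9$. In the alternating sum we average the partial sums ending at $j=3,\dots,7$ with the Euler weights $(1,4,6,4,1)/16$.

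\begin{table}
\caption{Evaluation of $D_\gamma$. The upper two blocks refer to $k^2=6$. For $I_0$ and $I_2$, the five-point value is followed by the three-point value in square brackets.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\gamma=1$ & $\gamma=3/2$\\
\hline
$10^3(t_0,t_1)$ & 115.97, 44.43 & 106.77, 36.69\\
$10^3(t_2,t_3)$ & 16.98, 9.66 & 13.16, 7.39\\
$10^3(t_4,t_5)$ & 5.87, 4.03 & 4.43, 3.03\\
$10^3(t_6,t_7)$ & 2.87, 2.17 & 2.15, 1.62\\
$10^3(v_1,v_3)$ & 20.00, 6.13 & 14.52, 4.27\\
$10^3(v_5,v_7)$ & 2.75, 1.52 & 1.90, 1.05\\
\hline
$\sum v_j/j^2$ & 0.02084 & 0.01511\\
$t_0/2+\sum(-1)^jt_j$ & 0.02436 & 0.02510\\
$f_0$, $f_2$ & 0.3502, 0.4653 & 0.3374, 0.4464\\
\hline
$f_0(0)$, $f_2(0)$ & $3\pi/16$, $16/(5\pi)$ & $8/15$, $7/8$\\
$e_0$, $e_2$ & $-3/4$, $5/4$ & $-1$, $9/7$\\
$I_0$ & 0.227 [0.233] & 0.122 [0.117]\\
$I_2$ & 1.094 [1.126] & 0.883 [0.857]\\
$a$, $b$ & $-0.491$, $0.593$ & $-0.565$, $0.372$\\
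$D_\gamma$ & 0.38 & 0.15\\
\end{tabular}
\end{ruledtabular}
\end{table}

The substitution $\tau=k/\sqrt{k^2+8}$ turns each $I_i$ into a proper integral,
\begin{align*}
I_i&=-\tfrac12\ln2+\int_0^1G_i\,{\rm d}\tau,\\
G_i&=\left(1+k^2/8\right)\left(\sqrt{k^2+8}\,f_i-1\right).
\end{align*}
The integrand is even in $\tau$, with $G_i(0)=\sqrt8f_i(0)-1$ and $G_i(1)=\frac12+e_i/8$. The three-point Gauss-Lobatto rule on $[-1,1]$ gives $[2G_i(0)+G_i(1)]/3$ for the integral and uses closed forms only. The five-point rule gives $[32G_i(0)+49G_i(\sqrt{3/7})+9G_i(1)]/90$, and its one new node is $k^2=6$. The two rules yield values of $D_\gamma$ that differ by less than $0.02$. Omitting $\rho^3$ from the Ritz basis shifts each $I_i$ by less than $0.01$. We quote the five-point values with an uncertainty of $0.02$, about $0.5\%$ of the frequency. This is a convergence estimate and not a rigorous bound. Equations~(\ref{ab})--(\ref{D}) do not depend on it.

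The effect of bending can be checked against a known limit. For an elliptical cross section, $w=(1-x^2-y^2/\eta)^\gamma$, the linearized Eq.~(\ref{EL}) is $(wy')'+2\gamma wy/[\eta(1-x^2)]=\lambda w$. It is solved by $y\propto1+x^2/(2\eta-1)$. Computing $\lambda/p$ and dividing by the rigid-line value $(2\gamma+1)/(\eta\ell_0)$ gives, to leading order,
\begin{equation}
\frac{\Omega^2}{\Omega_{\rm rigid}^2}=\frac{2\gamma+3}{2\gamma+1}\;\frac{(2\gamma+1)\eta-\gamma}{(2\gamma+3)\eta-\gamma-1}.
\end{equation}
For $\gamma=1$ and $\eta\gg1$ this is $\Omega/\Omega_{\rm rigid}\simeq1+1/(30\eta)$. It reproduces the correction found by Svidzinsky and Fetter for a flattened condensate, Eq.~(64) of Ref.~\cite{Svidzinsky} with one radius taken to infinity. For a round cigar the ratio of squared frequencies is $10/9$ in the BEC limit and $15/14$ at unitarity.

For a weakly interacting condensate the core length is known: $r_c=\xi/1.464$, where $\xi$ is the healing length~\cite{PethickSmith} and $R/\xi=4\mu/\hbar\omega_\perp$. Equation~(\ref{main}) becomes
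\begin{equation}
\frac{\Omega}{\omega_z}=\frac{\sqrt{10}}{8}\,\frac{\hbar\omega_\perp}{\mu}\left[\ln\frac R\xi+0.77(2)\right].
\label{BEC}
\end{equation}
It also holds for bosonic atoms, with $2\mu$ the chemical potential per boson. At $R/\xi=50$ it lies $26\%$ above Eq.~(\ref{rigid}). It lies $6\%$ above the straight-line formula with prefactor $3/8$ and constant $3/4$, which Ku {\it et al.} found to describe their data on the BEC side. Serafini {\it et al.}~\cite{Serafini}, on the other hand, measured a period $0.97(4)$ times the value from Eq.~(\ref{rigid}) in sodium at $200\,$nK, where Eq.~(\ref{BEC}) predicts about $0.8$. Their $20\%$ uncertainty in atom number does not by itself close this gap, and we have not identified its cause.

At unitarity, scale invariance makes $k_Fr_c$ a universal number, with $k_F$ the central Fermi wave number. We obtain
\begin{equation}
\frac{\Omega}{\omega_z}=\sqrt{\frac{15}{56}}\,\frac{\hbar\omega_\perp}{\mu}\big[\ln(k_FR)-\ln(k_Fr_c)+0.15(2)\big].
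\end{equation}
Hydrodynamics cannot supply $k_Fr_c$, and we do not calculate it. Ref.~\cite{Ku} varied its cutoff by a factor of two either way, which moves the period by about $15\%$. That cutoff mixed core physics with trap geometry, whereas $r_c$ belongs to the uniform gas alone. For $k_FR\approx100$, a $1\%$ measurement of $\mu\Omega/(\hbar\omega_\perp\omega_z)$ would fix $k_Fr_c$ to about $5\%$, apart from the higher-order terms neglected here.

A natural next step is to evaluate Eq.~(\ref{NLO}) away from the two scaling regimes. The shape is then given by Eq.~(\ref{first}), and the only further input is the function $r_c(n)$. The same expression at finite $s$ would give the anharmonicity beyond logarithmic accuracy. A Gross-Pitaevskii calculation at large $R/\xi$ could test Eq.~(\ref{BEC}) and measure the term of order $1/\Lambda$.

In conclusion, we have shown that a moving solitonic vortex in a polytropic superfluid is, to leading order, a circular arc, and that this arc has the lowest energy of all vortex configurations with its momentum. Bending corrects the leading term of the inertial mass and of the period throughout the BEC-BCS crossover. The next term is fixed by the three-dimensional flow and by the core energy of a straight vortex, which the period of the unitary gas can now be used to determine.

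\end{document}
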